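\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Real arrangements and the numerical Terao conjecture]
{On real line arrangements, and the numerical Terao conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the numerical Terao conjecture is false over the real numbers, which answers a question of P. Pokora. The counterexample consists of two arrangements of 15 real lines with the same number of points of each multiplicity, only one of which is free. We also give counterexamples over the rational numbers, with 17 and with 18 lines. No computer calculation is needed.
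\end{abstract}

\maketitle

\section{Introduction}

Our aim in this note is to establish the following result.

\begin{thm}
\label{thmMain}
For each $d \in \{15,17,18\}$ there are two arrangements $\A_d$ and $\B_d$ of $d$ lines in the real projective plane, such that $\A_d$ is free, $\B_d$ is not free, and both have the following numbers $t_k$ of points of multiplicity $k$, with $t_k=0$ for $k \geq 7$.
$$
\begin{array}{c|ccccc}
d & t_2 & t_3 & t_4 & t_5 & t_6\\ \hline
15 & 17 & 12 & 2 & 4 & 0\\
17 & 23 & 10 & 8 & 2 & 1\\
18 & 22 & 13 & 7 & 5 & 0
\end{array}
$$
For $d=17$ and $d=18$, all the lines of both arrangements are defined over $\Q$.
\end{thm}

More precise statements are given in Propositions \ref{propA} and \ref{propB}. The first pair is easy to draw. The arrangement $\A_{15}$ consists of the line at infinity and the lines
$$x=c, \quad y=c, \quad x+y=c \quad (c=-1,0,1,2), \qquad x-y=0, \qquad x+2y=0.$$
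The arrangement $\B_{15}$ consists of the line at infinity together with the five diagonals, the five axes of symmetry and four of the sides of a regular pentagon.

The sequence $(d;t_2,t_3,\ldots)$ is called the {\it weak combinatorics} of a line arrangement. Terao's conjecture predicts that freeness can be read from the intersection lattice, see \cite[Conjecture 4.138]{OT}. The {\it numerical Terao conjecture} asks whether the weak combinatorics is already enough, see the survey \cite{CP}. Over $\C$ the answer is negative. The first counterexample, due to S. Marchesi and J. Vall\`es \cite{MV}, is a pair of triangular arrangements of 15 lines. L. K\"uhne, D. Luber and P. Pokora \cite{KLP} then found a complex pair with 13 lines, and showed that no smaller one exists. Recently Pokora \cite{Po} gave a complex counterexample among conic-line arrangements. In the problem closing that paper he asked whether the conjecture has any counterexample in $\PP^2_{\R}$, even if one allows arbitrary curves with smooth components and quasi-homogeneous singularities. Theorem \ref{thmMain} shows that it has, and that lines suffice. It also gives the following.

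\begin{cor}
\label{corTutte}
Over any field of characteristic zero, the freeness of a central arrangement of rank three is not determined by its Tutte polynomial.
\end{cor}

To explain the method we need some notation. Let $S=\C[x,y,z]$ and let $\A:f=0$ be an arrangement of $d$ lines in $\PP^2$. All our arrangements are assumed to contain three non-concurrent lines. A real or rational arrangement is identified with its complexification, since freeness is not affected by field extensions. Let $D(\A)$ be the module of derivations $\theta=a\partial_x+b\partial_y+c\partial_z$ of $S$ such that $\alpha$ divides $\theta(\alpha)$ for each linear factor $\alpha$ of $f$. It is graded by the degree of the coefficients $a,b,c$, and it contains the Euler derivation $\theta_E$. The quotient $D(\A)/S\theta_E$ is isomorphic to the module of Jacobian syzygies $af_x+bf_y+cf_z=0$, and we write $mdr(\A)$ for its initial degree. The arrangement is {\it free with exponents} $(d_1,d_2)$, where $d_1 \leq d_2$, when
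$$D(\A)/S\theta_E \simeq S(-d_1)\oplus S(-d_2).$$
In this case $d_1+d_2=d-1$ and $mdr(\A)=d_1$.

An arrangement with the weak combinatorics of such a free arrangement fails to be free exactly when it has a syzygy of degree $r<d_1$, see Proposition \ref{propNF}. This forces $d \geq 2r+3$, so one needs many lines and a syzygy of low degree. Over $\C$ the monomial arrangements provide this, but they involve non-real roots of unity. We use instead the icosahedral arrangement and the Catalan arrangement of type $G_2$, which are real and satisfy $d=2r+5$. This leaves room for deleting or exchanging lines in a way that destroys the freeness and keeps a syzygy of low degree. The free partners are built separately, from families of equidistant parallel lines.

\section{Tjurina numbers and freeness}

For a multiple point $p$ of $\A$, let $m_p\geq 2$ be the number of lines of $\A$ through $p$, and set
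$$\sigma(\A)=\sum_p \binom{m_p-1}{2}=t_3+3t_4+6t_5+10t_6+\cdots.$$
Counting pairs of lines gives
\begin{equation}
\label{eqPairs}
\sum_{k\geq 2} \binom{k}{2}t_k=\binom{d}{2}.
\end{equation}
Hence the global Tjurina number of $\A$ is
\begin{equation}
\label{eqTau}
\tau(\A)=\sum_p(m_p-1)^2=\binom{d}{2}+\sigma(\A).
\end{equation}
Let $N(f)=H^0_{\bf m}(S/(f_x,f_y,f_z))$, where ${\bf m}=(x,y,z)$. The {\it defect} of $\A$ is $\nu(\A)=\max_j \dim N(f)_j$, and it vanishes if and only if $\A$ is free. We use the following formula of A. Dimca \cite[Theorem 1.2]{Di}, with its two cases merged into one. It is closely related to the bounds of A. A. du Plessis and C.T.C. Wall \cite{dPW}.

\begin{thm}
\label{thmNu}
Let $\A$ be an arrangement of $d$ lines and set
$$\rho=\min\{mdr(\A), \lfloor (d-1)/2 \rfloor\}.$$
Then $\nu(\A)=(d-1)^2-\rho(d-1-\rho)-\tau(\A)$.
\end{thm}

In particular, a free arrangement with exponents $(d_1,d_2)$ satisfies
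\begin{equation}
\label{eqFree}
\tau(\A)=(d-1)^2-d_1d_2=\binom{d}{2}+\binom{d_1}{2}+\binom{d_2}{2}.
\end{equation}

The next two statements are essentially known, see T. Abe's paper \cite{Abe}. We prove them in the form needed here. For a line $H$ of $\A$, let $n_H$ be the number of multiple points of $\A$ on $H$.

\begin{lem}
\label{lemLine}
For every line $H$ of $\A$ one has $mdr(\A) \geq \min\{n_H-1,\ d-n_H\}$.
\end{lem}

\proof
Choose coordinates such that $H$ is $z=0$. Then $D(\A)=S\theta_E\oplus D_H$, where $D_H$ consists of the derivations in $D(\A)$ which kill $z$. Let $\theta=a\partial_x+b\partial_y$ be a nonzero element of $D_H$ of degree $r=mdr(\A)$. If $z$ divided both $a$ and $b$, then $\theta/z$ would be an element of $D_H$ of smaller degree. So the reduction $\bar\theta=\bar a\partial_x+\bar b\partial_y$ of $\theta$ modulo $z$ is not zero.

Let $p\in H$ be a multiple point. The other $m_p-1$ lines through $p$ have equations $\alpha_p+c_iz=0$, where $\alpha_p$ is a linear form in $x,y$. Since $\theta(\alpha_p+c_iz)=\theta(\alpha_p)$, each of the forms $\alpha_p+c_iz$ divides $\theta(\alpha_p)$. Therefore
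\begin{equation}
\label{eqDiv}
\alpha_p^{m_p-1} \text{ divides } \bar\theta(\alpha_p).
\end{equation}
In particular each $\alpha_p$ divides the binary form $h=x\bar b-y\bar a$, of degree $r+1$. If $h\neq 0$, we get $r+1\geq n_H$. If $h=0$, then $\bar\theta=g\,(x\partial_x+y\partial_y)$ with $g \neq 0$ of degree $r-1$. In this case \eqref{eqDiv} gives
$$r-1\geq \sum_{p\in H}(m_p-2)=d-1-n_H,$$
as claimed.
\endproof

\begin{prop}
\label{propF}
Let $\A$ be an arrangement of $d=d_1+d_2+1$ lines, where $1\leq d_1\leq d_2$. Assume that $n_H=d_1+1$ for some line $H$ of $\A$. Assume also that $p_1,\ldots,p_s$ are distinct points, that $p_i$ lies on at least $k_i\geq 3$ lines of $\A$, and that
\begin{equation}
\label{eqList}
\sum_{i=1}^s\binom{k_i-1}{2}=\binom{d_1}{2}+\binom{d_2}{2}.
\end{equation}
Then the following hold.
\begin{enumerate}
\item The arrangement $\A$ is free with exponents $(d_1,d_2)$.
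\item The point $p_i$ has multiplicity exactly $k_i$, and all the other multiple points of $\A$ are double points.
\end{enumerate}
\end{prop}

\proof
Lemma \ref{lemLine} gives $mdr(\A)\geq d_1$. So the integer $\rho$ in Theorem \ref{thmNu} satisfies $d_1\leq\rho\leq (d-1)/2$, and hence $\rho(d-1-\rho)\geq d_1d_2$. Using \eqref{eqTau} and \eqref{eqList} we obtain
$$0\leq \nu(\A)\leq (d-1)^2-d_1d_2-\tau(\A)=\sum_{i=1}^s\binom{k_i-1}{2}-\sigma(\A)\leq 0.$$
All these inequalities are therefore equalities. The last one gives (2), and the first one says that $\A$ is free. By \eqref{eqFree}, its exponents have sum $d_1+d_2$ and product $d_1d_2$, which gives (1).
\endproof

Thanks to (2), we only have to check that the points listed below lie on the stated number of lines. The completeness of each list is then automatic. The non-free arrangements will come from the following observation.

\begin{prop}
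\label{propNF}
Let $\B$ be a line arrangement and $r=mdr(\B)$.
\begin{enumerate}
\item If all but $j$ of the lines of $\B$ belong to an arrangement $\CC$, then $r\leq mdr(\CC)+j$.
\item Assume that $\B$ has the weak combinatorics of a free arrangement with exponents $(d_1,d_2)$. Then $\B$ is not free if and only if $r<d_1$, and in this case
$$\nu(\B)=(d_1-r)(d_2-r).$$
\end{enumerate}
\end{prop}

\proof
To prove (1), take $\theta\in D(\CC)\setminus S\theta_E$ of degree $mdr(\CC)$, and let $g$ be the product of the equations of the $j$ lines of $\B$ not in $\CC$. Then $g\theta\in D(\B)$. If $g\theta=h\theta_E$, then $g$ divides $hx$, $hy$ and $hz$. Thus $g$ divides $h$ and $\theta\in S\theta_E$, a contradiction.

To prove (2), note that $\tau(\B)=(d-1)^2-d_1d_2$ by \eqref{eqTau} and \eqref{eqFree}. Theorem \ref{thmNu} gives
$$\nu(\B)=d_1d_2-\rho(d_1+d_2-\rho)=(d_1-\rho)(d_2-\rho).$$
If $r<d_1$, then $\rho=r$ and this number is positive. If $r\geq d_1$, then $d_1\leq \rho\leq d_2$, so that $\nu(\B)\leq 0$ and $\B$ is free.
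\endproof

\section{Two real arrangements with a syzygy of low degree}

From now on we work in the affine chart $z=1$. Let $\I$ be the arrangement formed by the five sides, the five diagonals and the five axes of symmetry of a regular pentagon. It does not contain the line at infinity.

\begin{lem}
\label{lemI}
One has $mdr(\I)=5$. The multiple points of $\I$ are the following.
\begin{enumerate}
\item Six points of multiplicity $5$: the center and the vertices of the pentagon.
\item Ten triple points: the intersections of two non-adjacent sides, and the intersections of two diagonals without a common vertex.
\item Fifteen double points: the midpoints of the sides, the midpoints of the diagonals, and the five points at infinity where a side meets the diagonal parallel to it.
\end{enumerate}
Each line of $\I$ contains two points of each of these three kinds.
\end{lem}

\proof
The center lies on the five axes, and a vertex lies on two sides, two diagonals and one axis. The two lines defining a point in (2) are exchanged by a reflection of the pentagon, so they meet on its axis. Each midpoint lies on an axis. The listed points thus account for at least $6\cdot 10+10\cdot 3+15=\binom{15}{2}$ pairs of lines. By \eqref{eqPairs}, the list is complete and the multiplicities are as stated.

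The last claim can be read from the list, and it gives $n_H=6$ for all $H \in \I$. Since $6\cdot 6+10=\binom52+\binom92$, Proposition \ref{propF} shows that $\I$ is free with exponents $(5,9)$.
\endproof

Next consider the six linear forms
\begin{equation}
\label{eqForms}
x,\quad y,\quad x+y,\quad x-y,\quad 2x+y,\quad x+2y.
\end{equation}
For such a form $\ell$, let $\infty_\ell$ be the point at infinity of the parallel lines $\ell=c$. Let $\G$ be the arrangement of 19 lines consisting of the line at infinity and the lines $\ell=c$, with $\ell$ in \eqref{eqForms} and $c\in\{-1,0,1\}$.

\begin{lem}
\label{lemG}
One has $mdr(\G)=7$. The points of $\G$ of multiplicity $k\geq 3$ are the following.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
k & \text{points} & t_k\\ \hline
6 & (0,0) & 1\\
5 & \pm(1,0),\ \pm(0,1),\ \pm(1,-1) & 6\\
4 & \infty_\ell, \text{ for the six forms } \ell & 6\\
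3 & \pm(1,1),\ \pm(1,-2),\ \pm(2,-1), & 12\\
 & \pm(\frac13,\frac13),\ \pm(\frac13,-\frac23),\ \pm(\frac23,-\frac13) &
\end{array}
$$
\end{lem}

\proof
Evaluating the forms \eqref{eqForms} shows that each listed point lies on $k$ lines of $\G$. The line $x=y$ meets the other lines at infinity and at the points with $x=0,\pm\frac13,\pm\frac12,\pm1$, so it has 8 multiple points. Finally
$$10+6\cdot 6+6\cdot 3+12=76=\binom72+\binom{11}2,$$
and we apply Proposition \ref{propF} with $(d_1,d_2)=(7,11)$.
\endproof

\begin{rk}
\label{rkKnown}
Both arrangements and their exponents are well known. The first one is the reflection arrangement of type $H_3$, see \cite{OT}. The second one is the projective closure of the Catalan arrangement of type $G_2$, whose freeness is a special case of a theorem of M. Yoshinaga \cite{Yo}.
\end{rk}

\section{The proof of Theorem \ref{thmMain}}

We begin with the free arrangements. Each $\A_d$ consists of the line at infinity and the lines $\ell=c$, where $\ell$ is one of the forms \eqref{eqForms} and $c$ runs through the set given in the table below. Here $[a,b]$ is the set of integers $c$ with $a\leq c\leq b$.
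$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 & x & y & x+y & x-y & 2x+y & x+2y\\ \hline
\A_{15} & [-1,2] & [-1,2] & [-1,2] & \{0\} & \emptyset & \{0\}\\
\A_{17} & [-1,2] & [-1,1] & [-2,2] & \{0\} & [-1,1] & \emptyset\\
\A_{18} & [-1,2] & [-1,2] & [-1,2] & [-1,1] & \{1\} & \{1\}
\end{array}
$$

\begin{prop}
\label{propA}
The arrangements $\A_{15}$, $\A_{17}$ and $\A_{18}$ are free, with exponents $(7,7)$, $(8,8)$ and $(8,9)$ respectively. Their weak combinatorics are as in Theorem \ref{thmMain}.
\end{prop}

\proof
In each case we check the two hypotheses of Proposition \ref{propF}. This gives the freeness and the numbers $t_k$ for $k\geq 3$, and then $t_2$ follows from \eqref{eqPairs}. In the tables below, a point in the row labeled $k$ lies on $k$ lines, as one sees by evaluating the forms \eqref{eqForms}.

In $\A_{15}$, the line $x+2y=0$ meets the other lines at infinity and at the points with $y=0,\pm\frac12,\pm1,\pm2$. So it has 8 multiple points. We take the following list.
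$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c}
k & \text{points} & \text{number}\\ \hline
5 & \infty_x,\ \infty_y,\ \infty_{x+y},\ (0,0) & 4\\
4 & (1,1),\ (2,-1) & 2\\
3 & \pm(1,0),\ \pm(0,1),\ \pm(1,-1),\ (2,0),\ (0,2), & 12\\
 & (-1,2),\ (-2,1),\ (-1,-1),\ (2,2) &
\end{array}
$$
Condition \eqref{eqList} holds, since $4\cdot 6+2\cdot 3+12=42=\binom72+\binom72$.

In $\A_{17}$, the line $x=y$ meets the other lines at infinity and at the points with $x=0,\pm\frac13,\pm\frac12,\pm1,2$. So it has 9 multiple points. We take the following list.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c}
k & \text{points} & \text{number}\\ \hline
6 & \infty_{x+y} & 1\\
5 & \infty_x,\ (0,0) & 2\\
4 & \infty_y,\ \infty_{2x+y},\ \pm(0,1),\ \pm(1,1),\ \pm(1,-1) & 8\\
3 & \pm(1,0),\ \pm(1,-2),\ \pm(1,-3), & 10\\
 & (2,0),\ (2,-1),\ (2,-3),\ (2,-4) &
\end{array}
$$
Here $10+2\cdot 6+8\cdot 3+10=56=\binom82+\binom82$.

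In $\A_{18}$, the line $x-y=1$ meets the other lines at infinity and at the points with $y=0,-\frac13,\pm\frac12,\pm1,\pm2$. So it has 9 multiple points. The arrangement is symmetric in $x$ and $y$, and $(a,b)^*$ stands for the two points $(a,b)$ and $(b,a)$ in the following list.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c}
k & \text{points} & \text{number}\\ \hline
5 & \infty_x,\ \infty_y,\ \infty_{x+y},\ (1,0)^* & 5\\
4 & \infty_{x-y},\ (0,0),\ (1,1),\ (0,-1)^*,\ (1,-1)^* & 7\\
3 & (2,-1)^*,\ (2,0)^*,\ (2,1)^*,\ (3,-1)^*,\ (-3,2)^*, & 13\\
 & (-1,-1),\ (\frac13,\frac13),\ (2,2) &
\end{array}
$$
Here $5\cdot 6+7\cdot 3+13=64=\binom82+\binom92$.
\endproof

We now define the other member of each pair.
\begin{itemize}
\item $\B_{15}$ is obtained from $\I$ by deleting one side of the pentagon and adding the line at infinity.
\item $\B_{17}$ is obtained from $\G$ by deleting the lines $x=1$ and $x-y=-1$.
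\item $\B_{18}$ is obtained from $\G$ by deleting the line $x=0$.
\end{itemize}
Together with Proposition \ref{propA}, the next statement proves Theorem \ref{thmMain}.

\begin{prop}
\label{propB}
For $d\in\{15,17,18\}$, the arrangement $\B_d$ has the same weak combinatorics as $\A_d$ and is not free. More precisely, one has
$$mdr(\B_{15})=6, \qquad mdr(\B_{17})=mdr(\B_{18})=7,$$
$$\nu(\B_{15})=\nu(\B_{17})=1, \qquad \nu(\B_{18})=2.$$
\end{prop}

\proof
We first compare the weak combinatorics. By \eqref{eqPairs}, it is enough to consider the points of multiplicity at least 3.

By Lemma \ref{lemI}, deleting a side from $\I$ turns two points of multiplicity 5 into quadruple points, and two triple points into double points. No axis is parallel to another line of $\I$. So adding the line at infinity creates exactly four triple points, one for each remaining pair formed by a side and the parallel diagonal. Hence $\B_{15}$ has
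$$t_5=6-2=4,\qquad t_4=2,\qquad t_3=10-2+4=12.$$

By Lemma \ref{lemG}, the points of $\G$ of multiplicity $k\geq 3$ on the deleted lines are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{line} & k=6 & k=5 & k=4 & k=3\\ \hline
x=1 & & (1,0),\ (1,-1) & \infty_x & (1,1),\ (1,-2)\\
x-y=-1 & & (0,1),\ (-1,0) & \infty_{x-y} & (-\frac13,\frac23),\ (-\frac23,\frac13)\\
x=0 & (0,0) & (0,1),\ (0,-1) & \infty_x &
\end{array}
$$
The first two rows have no point in common, since these two lines meet at the double point $(1,2)$. Hence $\B_{17}$ has
$$t_6=1,\qquad t_5=6-4=2,\qquad t_4=6-2+4=8,\qquad t_3=12-4+2=10.$$
The last row shows that $\B_{18}$ has
$$t_6=0,\qquad t_5=6-2+1=5,\qquad t_4=6-1+2=7,\qquad t_3=12+1=13.$$
In all three cases these are the numbers found in Proposition \ref{propA}.

Next we determine the minimal degree of a syzygy. Proposition \ref{propNF} (1), combined with Lemmas \ref{lemI} and \ref{lemG}, gives
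$$mdr(\B_{15})\leq 6,\qquad mdr(\B_{17})\leq 7,\qquad mdr(\B_{18})\leq 7.$$
The first exponents of $\A_{15}$, $\A_{17}$ and $\A_{18}$ are 7, 8 and 8. By Proposition \ref{propNF} (2), none of the $\B_d$ is free.

The opposite inequalities follow from Lemma \ref{lemLine}. In $\B_{15}$, let $H$ be an axis not perpendicular to the deleted side. It meets that side in a point of multiplicity 3 or 5 of $\I$. So $H$ keeps its six multiple points and gains one at infinity, and $n_H=7$. In $\B_{17}$ and $\B_{18}$, let $H$ be the line $x=y$. It meets the deleted lines at $(1,1)$, $\infty_{x-y}$ and $(0,0)$, none of which is a double point of $\G$. So we still have $n_H=8$. The values of $\nu(\B_d)$ are now given by Proposition \ref{propNF} (2).
\endproof

\begin{proof}[Proof of Corollary \ref{corTutte}]
For a line arrangement and an integer $j\geq 2$, the number of subsets of $j$ lines having rank two is $\sum_k \binom{k}{j}t_k$. All the other subsets of $j$ lines have rank three. The Tutte polynomial depends only on the number of subsets of each size and rank, so it is the same for $\A_{17}$ and $\B_{17}$. These arrangements are defined over $\Q$, and neither their matroids nor their freeness change under field extension.
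\end{proof}

\begin{rk}
\label{rkOpen}
(i) The arrangements $\A_d$ and $\B_d$ have different intersection lattices, so they do not contradict Terao's conjecture itself. Indeed, the hypotheses of Proposition \ref{propF} depend only on the lattice, and hence every complex realization of the lattice of $\A_d$ is free.

\medskip

\noindent (ii) By Theorem \ref{thmMain} and \cite{KLP}, the least number of lines in a real counterexample to the numerical Terao conjecture is 13, 14 or 15. We have not determined which of these values is the right one. We also do not know whether there are real counterexamples with arbitrarily many lines.
\end{rk}

\end{document}
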